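\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exas}[equation]{Examples}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\lev{\mathfrak l}
\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}\def\uu{\mathfrak u}
\def\gl{\mathfrak{gl}}\def\ssl{\mathfrak{sl}}\def\osp{\mathfrak{osp}}
\def\Oc{\mathcal O}\def\eps{\varepsilon}\def\nul{\boldsymbol\delta}
\def\ch{\operatorname{ch}}\def\pr{\operatorname{pr}}\def\Ind{\operatorname{Ind}}
\def\Inv{\operatorname{Inv}}\def\Res{\operatorname{Res}}\def\ad{\operatorname{ad}}
\def\pf{\noindent{\sl Proof: }}

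\title{A BGG resolution for the Kac--Wakimoto character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct BGG resolutions indexed by a Weyl group for maximally atypical modules of Kac--Wakimoto type. The construction applies to basic classical Lie superalgebras and to their affinizations with nonzero dual Coxeter number. The terms are submodules of one induced module, the differentials are signed inclusions, and the characters of the terms are the summands of the Kac--Wakimoto formula. The modules covered include the trivial module and the integrable vacuum modules. We also obtain a finite resolution of the spin/oscillator module of $\osp(2m+1|2n)$ for all $m,n$.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Motivation.}
The BGG resolution \cite{BGG} explains the Weyl character formula one summand at a time. Each element of the Weyl group contributes a submodule of a fixed Verma module, and the differentials are inclusions with signs.

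For Lie superalgebras this fails at atypical weights. The product of the Weyl denominator $R$ with the character has poles, already for the trivial module, so a finite resolution by Verma modules cannot exist. The known resolutions by Kac modules or parabolic Verma modules \cite{CKL,BS,Co} are in general infinite as well. A particularly explicit one was found by Kapranov and Serganova \cite{KS} for the spin/oscillator module of $\osp(2m+1|2n)$. They point out that it is infinite in general and that they have no group of Weyl type to label its summands.

For characters, the right replacement is known. Kac and Wakimoto \cite{KW1} proposed the formula
\begin{equation}\label{eq:KW}
Re^\rho\ch L(\lambda)=\sum_{w\in W}(-1)^{\ell(w)}\,
w\Bigl(\frac{e^{\lambda+\rho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).
\end{equation}
Here $S$ is a set of isotropic simple roots orthogonal to $\lambda+\rho$, and $W$ is the Weyl group of the larger part of $\g_{\bar0}$. For $\lambda=0$ this is the denominator identity. For affine superalgebras the right side is a mock theta function \cite{KW2}. The formula and its variants have been proved in a wide range of cases \cite{Go,GK,CHR,CK}.

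It is natural to ask whether \eqref{eq:KW} is the Euler characteristic of a resolution. Resolutions of this shape appear for the $N=2$ superconformal algebra \cite{FSST} and for $\widehat{\ssl}(2|1)$ \cite{ST}. We also recall that S.~Hirota has announced finite resolutions for $\gl(m|n)$-modules whose highest weight is sufficiently generic. We know of no earlier construction that covers singular weights such as $\lambda=0$ in general rank, or affine superalgebras of general rank.

\paragraph{Our result.}
We answer the question in the case of maximal atypicality. Let $\p$ be the parabolic subalgebra whose Levi part has the roots $\pm S$, and let $N=\Ind_\p^\g\CC_\lambda$. Our main result, Theorem \ref{thm:existence}, is an exact sequence
\[
\cdots\longrightarrow\bigoplus_{\ell(w)=2}N_w\longrightarrow\bigoplus_{\ell(w)=1}N_w\longrightarrow N\longrightarrow L(\lambda)\longrightarrow0 .
\]
Each $N_w$ is an explicit submodule of $N$, and $Re^\rho\ch N_w$ is the term of \eqref{eq:KW} labelled by $w$, without its sign. The sequence is finite when $\g$ is finite-dimensional.

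The theorem requires a suitable base, as specified in Definition \ref{def:datum}. Such a base exists for each algebra listed in \S\ref{sec:gen}. In type $A$, every base with a maximal $S$ can be brought to this form.

Theorem \ref{thm:osc} treats the module of \cite{KS}. It has a finite resolution indexed by $W(B_m)$ if $m\ge n$, and by $W(D_n)$ if $m<n$.

We do not treat lower degrees of atypicality, affine superalgebras with dual Coxeter number zero, or non-integral weights other than the one in Theorem \ref{thm:osc}. The formula \eqref{eq:KW} follows from our resolution, but we do not claim it as new.

\paragraph{Our method: removing integrable quotients.}
For an even root $\alpha$ and a submodule $M\subset N$, let $D_\alpha M$ be the smallest submodule of $M$ such that the quotient is integrable for the $\ssl(2)$ of $\alpha$. We define $N_w$ by applying these operations along a reduced word of $w$.

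Pairing $w$ with $s_\alpha w$ shows that the homology of the resulting complex is integrable. A Casimir inequality then forces it to be $L(\lambda)$. We take this inequality from the work of Gorelik and Kac on characters \cite{Go,GK}.

To compute $\ch N_w$ we use the twisting functors of Arkhipov \cite{Ar}, which were introduced for superalgebras in \cite{CM}. The main point is that the natural map $T_wN\to N$ is injective, although $\lambda+\rho$ may be singular for $W$. We reduce this to rank one, where the same inequality applies.

\section{Generalities on Kac--Wakimoto data}\label{sec:gen}

\paragraph{Conventions.}
We work over $\CC$ and do not distinguish a module from its parity shift. Let $\g$ be one of
\[
\gl(m|n),\quad \osp(M|2n),\quad D(2,1;a)\ (a>0),\quad G(3),\quad F(4),
\]
or the untwisted affinization of one of them with nonzero dual Coxeter number. In the affine case $\gl$ is replaced by $\ssl$.

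Fix a Cartan subalgebra $\h$ and an invariant form which is real on the roots. Its overall sign is at our disposal. Let $\Delta^+=\Delta_0^+\cup\Delta_1^+$ be a positive system with base $\Pi$, and choose $\rho$ with $2(\rho,\gamma)=(\gamma,\gamma)$ for $\gamma\in\Pi$. In the affine case $\nul$ denotes the null root, so $(\rho,\nul)\ne0$. Counting roots with multiplicities, put
\[
R_0=\prod_{\eta\in\Delta_0^+}(1-e^{-\eta}),\qquad
R=R_0\Big/\prod_{\beta\in\Delta_1^+}(1+e^{-\beta}).
\]

Let $\Oc$ be the category of weight modules with finite-dimensional weight spaces whose weights lie in finitely many cones $\mu-\ZZ_{\ge0}\Pi$. Characters are expanded in such cones. The Casimir operator acts on a highest weight vector of weight $\mu$ by $(\mu+2\rho,\mu)$.

A {\em simple even root} is a real root $\alpha\in\Delta_0^+$ which is not a sum of two elements of $\Delta_0^+$. The reflection $s_\alpha$ permutes $\Delta_0^+\setminus\{\alpha\}$. For a product $w$ of such reflections put $\Inv(w)=\{\eta\in\Delta_0^+: w\eta<0\}$. The anti-invariance of $Re^\rho$ is the standard identity
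\begin{equation}\label{eq:rho}
\rho-w\rho=\sum_{\eta\in\Inv(w^{-1})}\eta\;-\sum_{\beta\in\Delta_1^+,\ w^{-1}\beta<0}\beta .
\end{equation}

Fix an $\ssl(2)$-triple $e_\alpha,\alpha^\vee,f_\alpha$ for each simple even root. A module in $\Oc$ is {\em $\alpha$-finite} if $f_\alpha$ acts on it locally nilpotently. Equivalently, each $\alpha$-string of its weights is finite. This property is preserved by subquotients and extensions, and it depends only on the character.

\paragraph{Kac--Wakimoto data.}

\begin{defi}\label{def:datum}
A {\em Kac--Wakimoto datum} consists of a base $\Pi$, a set $S\subset\Pi$ of pairwise orthogonal isotropic roots, and for each $\gamma\in\Pi\setminus S$ a simple even root $\alpha_\gamma$ such that
\[
(\gamma,\gamma)\ge0,\qquad (\alpha_\gamma,\alpha_\gamma)>0,\qquad \alpha_\gamma\in\ZZ_{>0}\gamma+\ZZ_{\ge0}S .
\]
\end{defi}

Put $\pi=\{\alpha_\gamma\}$. Let $W$ be the Coxeter group generated by the $s_\alpha$, $\alpha\in\pi$, with length function $\ell$ and Bruhat order $\le$. The set $\pi\cup S$ is a basis of $\RR\Pi$. Let $\pr:\RR\Pi\to\RR\pi$ be the projection along $\RR S$. It sends each $\gamma\in\Pi\setminus S$ to a positive multiple of $\alpha_\gamma$.

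\begin{lem}\label{lem:datum}
(a) For $\alpha\in\pi$ we have $(\rho,\alpha)\ge0$. If equality holds, then $(\beta,\alpha)>0$ for some $\beta\in S$.

(b) If $0\ne\nu\in\RR_{\ge0}\pi$, then $(\nu,\nu)\ge0$ and $(\rho,\nu)\ge0$, and at least one inequality is strict. If $\g$ is finite-dimensional, then $(\nu,\nu)>0$.

(c) For $\gamma\in\Pi\setminus S$, the Levi subalgebra with simple roots $S\cup\{\gamma\}$ is finite-dimensional.
\end{lem}

\pf (a) Write $\alpha=k\gamma+\sum_{\beta\in S}k_\beta\beta$. Then $2(\rho,\alpha)=k(\gamma,\gamma)\ge0$. If $\gamma$ is isotropic, then $0<(\alpha,\alpha)=2\sum k_\beta(\beta,\alpha)$.

(b) Modulo $\nul$, the roots in $\pi$ lie in positive definite components of the finite even root system. So $(\nu,\nu)\ge0$, with equality only if $\nu$ is a positive multiple of $\nul$. In that case $(\rho,\nu)\neq0$.

(c) It suffices to see that $\nul$ is not of the form $c\alpha_\gamma+\xi$ with $\xi\in\RR S$. The equations $(\nul,\xi)=(\nul,\alpha_\gamma)=0$ would give $c=0$, and hence $(\rho,\nul)=0$. \qed

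\paragraph{Existence of data.}
For the classical series, a word $x_1\cdots x_r$ in the usual weights $\eps_i,\delta_j$ denotes the base formed by the roots $x_i-x_{i+1}$. For $\osp(M|2n)$ one more root is added. It is $x_r$ if $M$ is odd. If $M$ is even, it is $2x_r$ or $x_{r-1}+x_r$ according as $x_r$ is a $\delta$ or an $\eps$. In the table, each bracket $(xy)$ contributes $x-y$ to $S$, and $m=\lfloor M/2\rfloor$ for $\osp$.
\[
\begin{array}{l|l|l}
\g&\Pi,\ S&\text{type of }\pi\\ \hline
\gl(m|n),\ m\ge n&(\eps_1\delta_1)\cdots(\eps_n\delta_n)\eps_{n+1}\cdots\eps_m&\ssl(m)\\
\osp(M|2n),\ M\ge2n+3&\eps_1(\delta_1\eps_2)\cdots(\delta_n\eps_{n+1})\eps_{n+2}\cdots\eps_m&\mathfrak o(M)\\
\osp(2n+2|2n)&(\eps_1\delta_1)\cdots(\eps_n\delta_n)\eps_{n+1}&\mathfrak o(2n+2)\\
\osp(2n+1|2n)&(\eps_1\delta_1)\cdots(\eps_n\delta_n)&\mathfrak{sp}(2n)\\
\osp(M|2n),\ M\le2n&(\delta_1\eps_1)\cdots(\delta_m\eps_m)\delta_{m+1}\cdots\delta_n&\mathfrak{sp}(2n)
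\end{array}
\]
For the exceptional algebras we take the following bases. In each case $S$ consists of the first root listed.
\[
\begin{array}{l|l}
D(2,1;a)&\eps_1-\eps_2-\eps_3,\ \ 2\eps_2,\ \ 2\eps_3\\
G(3)&\eps_2-\delta,\ \ \delta-\eps_1,\ \ \eps_1\\
F(4)&\frac12(\eps_1+\eps_2-\eps_3-\delta),\ \ \frac12(\delta-\eps_1+\eps_2-\eps_3),\ \ \eps_1-\eps_2,\ \ \eps_3
\end{array}
\]
The sign of the form is chosen so that $\pi$ has positive norm. Each $\gamma\notin S$ is then of one of two kinds. Either it has positive norm and $\alpha_\gamma$ is $\gamma$ or $2\gamma$, or it is isotropic and $\alpha_\gamma=\gamma+\beta$ for a neighbouring $\beta\in S$.

For the affinization we add the root $\nul-\theta$, where $\theta$ is the highest root. Here $\ssl(n|n)$, $\osp(2n+2|2n)$ and $D(2,1;a)$ are excluded. In the second and fourth rows $\theta=\eps_1+\delta_1$, and the new element of $\pi$ is $\nul-\eps_1-\eps_2$, resp.\ $\nul-2\delta_1$. In all other cases $\theta$ is the highest root of the subsystem $\pi$. So we again obtain a datum, and $W$ is an affine Weyl group. Bases of this kind were used in \cite{Go}.

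\paragraph{The induced module.}
Fix a datum. Let $\p$ be the sum of the Borel subalgebra and the root spaces $\g_{-\beta}$, $\beta\in S$. If $(\lambda,S)=0$, then $\lambda$ defines a one-dimensional $\p$-module $\CC_\lambda$. Put
\[
N=U(\g)\otimes_{U(\p)}\CC_\lambda,\qquad
\ch N=\frac{e^\lambda}{R_0}\prod_{\beta\in\Delta_1^+\setminus S}(1+e^{-\beta}).
\]
Every weight $\mu$ of $N$ satisfies $\pr(\lambda-\mu)\in\RR_{\ge0}\pi$, and $\pr(\lambda-\mu)=0$ only for $\mu=\lambda$. Each $f_\alpha$, $\alpha\in\pi$, acts injectively on $N$. Finally, put
\[
P^+=\{\lambda\in\h^*:\ (\lambda,S)=0,\ \ \langle\lambda,\alpha^\vee\rangle\in\ZZ_{\ge0}\text{ for }\alpha\in\pi\}.
\]

\section{Construction of the resolution: statement of results}

\paragraph{The resolution.}
We first state the main result without describing the terms.

\begin{thm}\label{thm:existence}
Fix a Kac--Wakimoto datum and $\lambda\in P^+$. There are submodules $N_w\subset N$, $w\in W$, with $N_1=N$, and an exact sequence of $\g$-modules
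\[
\cdots\to C_2\to C_1\to C_0\to L(\lambda)\to0,\qquad C_i=\bigoplus_{\ell(w)=i}N_w .
\]
Every matrix entry of the differentials $C_i\to C_{i-1}$ is zero or an inclusion with a sign, and
\begin{equation}\label{eq:char}
Re^\rho\ch N_w=\frac{e^{w(\lambda+\rho)}}{\prod_{\beta\in S}(1+e^{-w\beta})}.
\end{equation}
\end{thm}

By \eqref{eq:char}, the weights of $N_w$ lie in $w(\lambda+\rho)-\rho-\ZZ_{\ge0}\Pi$. In the affine case $\lambda+\rho$ has positive level, so each weight occurs in finitely many $N_w$. Taking the Euler characteristic gives \eqref{eq:KW}.

\begin{exas}
(a) If $\g$ is a Lie algebra, then $S=\emptyset$, the $N_w$ are Verma modules, and we recover the usual resolution \cite{BGG,Ku}.

(b) The weight $\lambda=0$ lies in $P^+$ for every datum. So the denominator identities of all the algebras in \S\ref{sec:gen}, finite and affine, come from resolutions of $\CC$. For $\gl(n|n)$ the resolution has $n!$ terms.

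(c) For affine $\g$ with the data above, $P^+$ contains $k\Lambda_0$ whenever this weight is dominant integral for $\pi$. So the theorem resolves all the vacuum modules that are integrable for $\pi$.

(d) For $\widehat{\osp}(2m+1|2n)$ with $m>n$, the level one weight $\Lambda_0+\frac12\sum\eps_i-\frac12\sum\delta_j$ lies in $P^+$. The corresponding simple module is the affine version of the spin/oscillator module.

(e) Let $\g=\gl(m|n)$ with $m\ge n$, or $\g=\widehat{\ssl}(m|n)$ with $m>n$. Take any base and any set $S$ of $n$ pairwise orthogonal isotropic simple roots, with $(\lambda,S)=0$. Odd reflections in elements of $S$ do not change the highest weight $\lambda$. They turn every bracket into the form $(\eps\,\delta)$, and the result is a datum. So in type $A$ the theorem covers every maximally atypical module that satisfies the Kac--Wakimoto condition and is integrable for the $\ssl(m)$ part.
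\end{exas}

The module of \cite{KS} is not always integrable for $\pi$, so it needs a separate statement.

\begin{thm}\label{thm:osc}
Let $L(\lambda)$ be the spin/oscillator module of $\osp(2m+1|2n)$, so $\lambda=\frac12\sum\eps_i-\frac12\sum\delta_j$. For a suitable datum, the conclusion of Theorem \ref{thm:existence} holds with $W(B_m)$ as the indexing Coxeter group if $m\ge n$, and with $W(D_n)$ if $m<n$. The resolution has length $m^2$, resp.\ $n(n-1)$.
\end{thm}

\paragraph{An explicit construction of the terms and differentials.}
Let $\lambda\in P^+$, $\alpha\in\pi$, and let $M\subset N$ be a submodule. We denote by $D_\alpha M$, or $D_s M$ with $s=s_\alpha$, the smallest submodule of $M$ with $\alpha$-finite quotient. Proposition \ref{prop:tau} shows that it exists. It is spanned by the coefficients of the negative powers of $t$ in the series
\begin{equation}\label{eq:G}
G_\alpha(t)\,v=\exp(-f_\alpha/t)\;t^{\alpha^\vee}\exp(e_\alpha/t)\,v\ \in\ M(\!(t^{-1})\!),\qquad v\in M .
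\end{equation}
Clearly $D_sM\subset M$, and $M'\subset M$ implies $D_sM'\subset D_sM$. For a reduced word $w=s_1\cdots s_l$ put
\[
N_w=D_{s_1}D_{s_2}\cdots D_{s_l}N .
\]

\begin{thm}\label{thm:terms}
The submodule $N_w$ does not depend on the reduced word. Its character is given by \eqref{eq:char}. For $w\ne1$, the weight $\lambda$ does not occur in $N_w$.
\end{thm}

By the subword property, $v\le w$ implies $N_w\subset N_v$. Every Bruhat interval of length two has exactly two inner elements. One can attach signs to the covering relations so that their product around each such interval is $-1$, see \cite{BGG} and \cite[\S9.2]{Ku}. Define $d:C_i\to C_{i-1}$ as the sum of the signed inclusions $N_w\to N_v$ over all $v<w$ with $\ell(w)=i$ and $\ell(v)=i-1$. Then $d^2=0$.

\begin{thm}\label{thm:exact}
We have $H_0(C_\bullet)=L(\lambda)$, and $H_i(C_\bullet)=0$ for $i>0$.
\end{thm}

These two theorems together give Theorem \ref{thm:existence}. In \S\ref{sec:exact} we deduce Theorem \ref{thm:exact} from Theorem \ref{thm:terms}. In \S\ref{sec:twist} we prove Theorem \ref{thm:terms}, using only Lemma \ref{lem:casimir} from \S\ref{sec:exact}. Theorem \ref{thm:osc} is proved in \S\ref{sec:osc}.

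\section{Proof of exactness}\label{sec:exact}

\paragraph{The Casimir inequality.}
The following argument is adapted from \cite{Go,GK}.

\begin{lem}\label{lem:casimir}
Let $(\lambda,S)=0$ and $\mu\in\lambda+\ZZ\Pi$. Suppose that $(\mu+2\rho,\mu)=(\lambda+2\rho,\lambda)$ and that $\nu=\pr(\lambda-\mu)$ lies in $\RR_{\ge0}\pi$. Then $\nu=0$ in each of the following cases:

(a) $(\mu,\nu)\ge0$;

(b) $\g$ is finite-dimensional and $(\mu+\rho,\nu)\ge0$.
\end{lem}

\pf Write $\lambda-\mu=\nu+\xi$ with $\xi\in\RR S$. The vector $\xi$ is isotropic and orthogonal to $\lambda+\rho$. So $\mu+\rho+\nu=\lambda+\rho-\xi$ has the same norm as $\lambda+\rho$, and hence the same norm as $\mu+\rho$. Therefore
\[
2(\mu,\nu)+2(\rho,\nu)+(\nu,\nu)=0 .
\]
If $\nu\ne0$, this contradicts Lemma \ref{lem:datum}(b) in both cases. \qed

\paragraph{Integrability of the homology.}

\begin{prop}\label{prop:integrable}
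Each $H_i(C_\bullet)$ is $\alpha$-finite for every $\alpha\in\pi$.
\end{prop}

\pf Let $s=s_\alpha$, and let $\bar w$ be the shorter of $w$ and $sw$. By the lifting property of the Bruhat order, $v\le w$ implies $\bar v\le\bar w$. So the $N_w$ with $\ell(\bar w)\le k$ form a subcomplex $F_k$.

If $v\le w$ and $\ell(\bar v)=\ell(\bar w)$, then $\bar v=\bar w$. Hence $F_k/F_{k-1}$ is the direct sum of the two-term complexes
\[
N_{sw}=D_sN_w\ \xrightarrow{\ \pm\ }\ N_w,\qquad w=\bar w,\quad \ell(w)=k .
\]
Their homology $N_w/D_sN_w$ is $\alpha$-finite. The filtration is finite in each homological degree, so the claim follows. \qed

\paragraph{End of the proof.}
Let $X$ be a nonzero submodule of $H_i(C_\bullet)$. Since $X\in\Oc$, it has a maximal weight $\mu$, and a vector of this weight is a highest weight vector.

The module $X$ is a subquotient of a finite sum of copies of $N$. So $\mu$ is a weight of $N$ with the same Casimir eigenvalue as $\lambda$. By Proposition \ref{prop:integrable}, $(\mu,\alpha)\ge0$ for all $\alpha\in\pi$. Lemma \ref{lem:casimir}(a) gives $\pr(\lambda-\mu)=0$, and so $\mu=\lambda$.

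For $i>0$ the weight $\lambda$ does not occur in $C_i$, so $H_i(C_\bullet)=0$. For the same reason $H_0(C_\bullet)$ is a nonzero quotient of $N$. Each of its nonzero submodules contains the highest weight vector, so it is $L(\lambda)$. This proves Theorem \ref{thm:exact}.

\section{Twisting functors and the submodules $N_w$}\label{sec:twist}

\paragraph{Twisting functors.}
Let $\alpha\in\pi$ and write $e,f,s$ for $e_\alpha,f_\alpha,s_\alpha$. Let $\sigma$ be the automorphism of $\g$ given by the element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of the corresponding $SL(2)$. It acts on roots by $s$, and $\sigma(f)=-e$.

Since $\ad f$ is locally nilpotent, every module $M$ has an Ore localization $M_f$. We define
\[
T_sM=\operatorname{Coker}(M\to M_f),
\]
with the action twisted so that $\sigma(x)$ acts as $x$ did before. The same definition applies to any subalgebra containing this $\ssl(2)$, and it commutes with restriction. We will use the following properties.

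\begin{itemize}
\item[(T1)] The operator $e$ is surjective on $T_sM$, because $f$ is surjective on $M_f$.

\item[(T2)] The functor $T_s$ is right exact. It preserves the exactness of $0\to A\to B\to C\to0$ if $f$ is injective on $C$. This is the snake lemma.

\item[(T3)] If $f$ is injective on $M$, then $\ch M=\ch(M/fM)/(1-e^{-\alpha})$ and
\[
\ch T_sM=e^{-\alpha}\,s\bigl(\ch(M/fM)\bigr)/(1-e^{-\alpha}).
\]
To see this, filter $M_f/M$ by the submodules $f^{-k}M/M$ over $\CC[f]$.

\item[(T4)] The functor $T_s$ commutes with induction from a parabolic subalgebra $\q$ whose Levi part contains $e$ and $f$. Indeed, if $\uu^-$ is the opposite nilradical, then $U(\g)_f=U(\uu^-)\otimes U(\q)_f$ by the PBW theorem.

\item[(T5)] Let $s,s'$ be simple reflections with $ss'$ of finite order $k$. Then the two alternating products $T_sT_{s'}\cdots$ and $T_{s'}T_s\cdots$ with $k$ factors are isomorphic on the category $\Oc$ of the rank two semisimple Lie algebra attached to $s,s'$ \cite{Ar,KM}. They commute with direct limits, so the same holds for unions of such modules.
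\end{itemize}

For a reduced word $w=s_1\cdots s_l$ write $T_w=T_{s_1}\cdots T_{s_l}$. The word is part of this notation. Let $\n_w$ be the Lie algebra $\bigoplus_{\eta\in\Inv(w)}\g_{-\eta}$. Its roots lie in the span of $\pi$.

\begin{lem}\label{lem:free}
Let $w=w's$ with $\ell(w)=\ell(w')+1$, and let $C$ be a module which is free over $U(\n_w)$. Then $f$ is injective on $C$, and $T_sC$ is free over $U(\n_{w'})$. Consequently, $T_w$ preserves every short exact sequence with last term $C$.
\end{lem}

\pf We have $\n_w=\n'\oplus\CC f$, where $\n'$ is an ideal and $\sigma(\n')=\n_{w'}$. Write $C=U(\n')\otimes\CC[f]\otimes V$. Then
\[
C_f/C=U(\n')\otimes\bigl(\CC[f^{\pm1}]/\CC[f]\bigr)\otimes V
\]
is free over $U(\n')$. The last assertion follows from (T2) by induction on $\ell(w)$. \qed

\begin{lem}\label{lem:char}
For every $\lambda$ with $(\lambda,S)=0$, the character of $T_wN$ is given by the right side of \eqref{eq:char} divided by $Re^\rho$.
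\end{lem}

\pf The module $N$ is free over each $U(\n_w)$. By Lemma \ref{lem:free}, we may therefore apply (T3) at every step. We claim that
\[
\ch T_wN=\frac{e^{w\lambda}}{R_0}\prod_{\eta\in\Inv(w^{-1})}e^{-\eta}\prod_{\beta\in\Delta_1^+\setminus S}(1+e^{-w\beta}).
\]
This holds for $w=1$. It passes from $w$ to $sw>w$ by (T3), because $(1-e^{-\alpha})/R_0$ is $s$-invariant and $\Inv(w^{-1}s)=\{\alpha\}\cup s\Inv(w^{-1})$. Now multiply by $Re^\rho$ and use \eqref{eq:rho}. \qed

\paragraph{The residue map.}
For finite-dimensional algebras there is a well known map from a twisting functor to the identity \cite{KM,CM}. We give a formula for it which also works in the affine case.

\begin{prop}\label{prop:tau}
Let $M\in\Oc$. Suppose that $\alpha^\vee$ has integer eigenvalues on $M$ and that $f$ is injective on $M$. There is a $\g$-linear map $\tau:T_sM\to M$, natural with respect to $\ssl(2)$-linear maps. Its kernel is locally $\ssl(2)$-finite. Its image is the smallest submodule of $M$ with $\alpha$-finite quotient. The same holds over any Levi subalgebra containing $e$ and $f$.
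\end{prop}

\pf Send $f^{-k-1}v$ to $\frac{(-t)^k}{k!}\otimes v$. This identifies $M_f/M$ with the quotient of $\CC[t]\otimes M$ by the elements $\phi'\otimes v+\phi\otimes fv$. The commutation rule
\[
xf^{-k-1}=\sum_j\tbinom{k+j}{j}f^{-k-1-j}\bigl((\ad f)^jx\bigr)
\]
says that $x\in\g$ acts on this quotient as $\exp(-t\ad f)(x)\in\g[t]$.

In $SL(2)$ we have the identity
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\exp(tf)=\exp(-f/t)\;t^{\alpha^\vee}\exp(e/t).
\]
The right side defines the operator $G(t):M\to M(\!(t^{-1})\!)$ of \eqref{eq:G}. Its logarithmic derivative lies in $\ssl(2)[t^{\pm1}]$ and can be computed in $SL(2)$. The same is true of its adjoint action on $\g$. This gives
\[
G'(t)=G(t)f,\qquad G(t)\cdot\exp(-t\ad f)(x)=\sigma(x)\,G(t).
\]
Define $\tau(\phi\otimes v)=\Res\bigl(\phi(t)G(t)v\bigr)$, the coefficient of $t^{-1}$. The first identity shows that $\tau$ is well defined, since a derivative has no residue. The second shows that $\tau$ is $\g$-linear on $T_sM$.

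Consider the $\ssl(2)$-Verma module with highest vector $v$ of weight $k\in\ZZ$. Its twist has the basis $t^j\otimes v$, $j\ge0$, and
\[
\tau(t^j\otimes v)=\frac{(-f)^{j+k+1}}{(j+k+1)!}\,v,
\]
which is read as $0$ if $j+k+1<0$. So the kernel and cokernel of $\tau$ are finite-dimensional in this case.

Since $f$ is injective, $M$ is a union of $\ssl(2)$-submodules with finite Verma filtrations. By (T2) and the snake lemma, the kernel and cokernel of $\tau$ on $M$ are locally finite. Finally, $e$ cannot be surjective on a nonzero locally finite $\ssl(2)$-module. So by (T1) the image of $\tau$ vanishes in every $\alpha$-finite quotient of $M$. \qed

\paragraph{Injectivity in rank one.}

\begin{prop}\label{prop:rankone}
Let $(\lambda,S)=0$, let $\alpha\in\pi$ and $s=s_\alpha$, and suppose that $\langle\lambda,\alpha^\vee\rangle\in\ZZ_{\ge0}$. Then $\tau:T_sN\to N$ is injective, and $\lambda$ is not a weight of its image $N_s$. Moreover, $N/N_s$ is free over $U(\n_w)$ whenever $ws>w$.
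\end{prop}

\pf Let $\alpha=\alpha_\gamma$. Let $\q=\lev\oplus\uu$ be the parabolic subalgebra whose Levi part has the simple roots $S\cup\{\gamma\}$. Then $N=\Ind_\q^\g N'$, where $N'$ is the analogue of $N$ for $\lev$.

Apply Lemma \ref{lem:char} to $\lev$. For $s\beta<0$, the expansion of $1/(1+e^{-s\beta})$ begins with $e^{s\beta}$. Also $\pr(s\beta)=-\langle\beta,\alpha^\vee\rangle\alpha$ for $\beta\in S$. So every weight $\mu$ of $T_sN'$ satisfies $\pr(\lambda-\mu)=c\alpha$ with
\[
c\ \ge\ \langle\lambda+\rho,\alpha^\vee\rangle+\sum_{\beta\in S}\max\bigl(0,\langle\beta,\alpha^\vee\rangle\bigr).
\]
By Lemma \ref{lem:datum}(a) the right side is positive. In particular $\lambda$ is not a weight of $T_sN'$.

By Lemma \ref{lem:datum}(c), the Casimir operator of $\lev$ is a central element of $U(\lev)$. It is fixed by $\sigma$, so it acts on $T_sN'$ by the same scalar as on $N'$.

Suppose that $\tau:T_sN'\to N'$ has a nonzero kernel, and let $\mu$ be a maximal weight of the kernel. The kernel is locally $\ssl(2)$-finite, so $(\mu,\alpha)\ge0$. The Weyl vector of $\lev$ differs from $\rho$ by a weight orthogonal to the roots of $\lev$, so $(\mu+2\rho,\mu)=(\lambda+2\rho,\lambda)$. Lemma \ref{lem:casimir}(a) gives $c=0$, a contradiction. Thus $\tau$ is injective on $T_sN'$.

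By (T4) and naturality, the map $T_sN\to N$ is induced from $T_sN'\to N'$. Hence it is injective, and its image misses the weight $\lambda$. Its cokernel is induced from $\q$, so it is free over $U(\uu^-)$. If $ws>w$, then $\alpha\notin\Inv(w)$. The only even roots of $\lev$ in the span of $\pi$ are $\pm\alpha$, so $\n_w\subset\uu^-$. \qed

\paragraph{Injectivity in general.}
Now let $\lambda\in P^+$. For a reduced word $w=s_1\cdots s_l$, apply $\tau:T_{s_i}N\to N$ to the innermost factor, for $i=l,l-1,\dots,1$. This gives a map
\[
\tau_w:\ T_{s_1}\cdots T_{s_l}N\to T_{s_1}\cdots T_{s_{l-1}}N\to\cdots\to T_{s_1}N\to N .
\]

\begin{prop}\label{prop:inj}
The map $\tau_w$ is injective, with image $D_{s_1}\cdots D_{s_l}N$.
\end{prop}

\pf Each arrow comes from applying $T_v$ to a sequence
\[
0\to T_sN\to N\to N/N_s\to0
\]
with $vs>v$. It is injective by Proposition \ref{prop:rankone} and Lemma \ref{lem:free}.

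Put $w'=s_2\cdots s_l$. Then $\tau_w=\tau\circ T_{s_1}(\tau_{w'})$. By induction, $\tau_{w'}$ identifies $T_{w'}N$ with $M=D_{s_2}\cdots D_{s_l}N$. By the naturality of $\tau$, the image of $\tau_w$ is that of $\tau:T_{s_1}M\to M$. This is $D_{s_1}M$. \qed

\paragraph{Proof of Theorem \ref{thm:terms}.}
Proposition \ref{prop:inj} and Lemma \ref{lem:char} give \eqref{eq:char} for every reduced word. For $w\ne1$ the submodule $N_w$ is contained in some $N_s$, so it misses the weight $\lambda$.

Any two reduced words of $w$ are connected by braid moves. So it remains to prove the following statement. Let $a=ss's\cdots$ and $a'=s'ss'\cdots$ be the two sides of a braid relation, let $b$ be a word such that $ab$ is reduced, and let $M=D_bN$. Then $A=D_aM$ and $A'=D_{a'}M$ coincide. Here $D_a$ denotes the composition along the word $a$.

By Proposition \ref{prop:inj}, $A\simeq T_aM$ and $A'\simeq T_{a'}M$. By (T5) these are isomorphic over the rank two subalgebra. The raising operator attached to $s$ is surjective on $A$ by (T1), so it is surjective on $A'$. Hence $D_sA'=A'$.

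As words, $sa'=ar$, where $r=s$ if $a$ has even length and $r=s'$ otherwise. Therefore
\[
A'=D_sD_{a'}M=D_aD_rM\subset D_aM=A .
\]
The two modules have the same character, so $A'=A$. \qed

\section{The spin/oscillator module}\label{sec:osc}

We now prove Theorem \ref{thm:osc}. The spin/oscillator module is simple. It contains a vector which is killed by the nilradical of the parabolic subalgebra with Levi part $\gl(m|n)$, and which spans a character of $\gl(m|n)$ \cite{KS}. So for every base given by a word in the $\eps_i,\delta_j$, its highest weight is $\lambda=\frac12\sum\eps_i-\frac12\sum\delta_j$. This weight is orthogonal to all the roots $\delta_j-\eps_i$.

\paragraph{The case $m\ge n$.}
The word $(\delta_1\eps_1)\cdots(\delta_n\eps_n)\eps_{n+1}\cdots\eps_m$, with $(\eps_i,\eps_i)=1$, is a datum with $\pi$ of type $B_m$. We have $\lambda\in P^+$, so Theorem \ref{thm:existence} applies.

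\paragraph{The case $m<n$: the non-integral reflection.}
Take the word $(\delta_1\eps_1)\cdots(\delta_m\eps_m)\delta_{m+1}\cdots\delta_n$, with $(\delta_j,\delta_j)=1$. Then $\pi$ consists of $\alpha_i=\delta_i-\delta_{i+1}$, $i<n$, and $\alpha_n=2\delta_n$, and $W=W(C_n)$. From now on $s_i$ is the reflection in $\alpha_i$, and $T_i,D_i$ stand for $T_{s_i},D_{s_i}$. We have
\[
\langle\lambda,\alpha_i^\vee\rangle=0\quad(i<n),\qquad
\langle\lambda,\alpha_n^\vee\rangle=-\tfrac12,\qquad s_n\cdot\lambda=\lambda,
\]
where $s_n\cdot\mu=s_n(\mu+\rho)-\rho$. If $n=1$, then $N$ is a simple Verma module and there is nothing to prove. So assume $n\ge2$.

Consider finitely generated modules in $\Oc$ with weights in $\lambda+\ZZ\Pi$. The eigenvalues of $\alpha_n^\vee$ on them lie in $\frac12+\ZZ$, so $f_{\alpha_n}$ is injective. Hence $T_n$ is exact on these modules. By (T3), it kills no nonzero module, and $T_n^2$ preserves characters.

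The root $\delta_n\in\Pi$ is orthogonal to $S$ and generates a copy of $\osp(1|2)$. The Verma modules of $\osp(1|2)$ with half-integer highest weight are simple, and so they are determined by their characters. Combining this with (T3) and (T4), we obtain
\begin{equation}\label{eq:Tn}
T_nN\simeq N,\qquad T_nM(\mu)\simeq M(s_n\cdot\mu)\quad(\mu\in\lambda+\ZZ\Pi),
\end{equation}
where $M(\mu)$ is the Verma module of $\g$. Fix the first isomorphism. For a submodule $M\subset N$, let $\iota M\subset N$ be the image of $T_nM$. The operation $\iota$ preserves inclusions and fixes $N$.

\paragraph{The submodules.}
Repeat the last two paragraphs of \S\ref{sec:twist}, with $\iota$ in place of $D_n$ and with the isomorphism \eqref{eq:Tn} in place of $\tau:T_nN\to N$. Proposition \ref{prop:rankone} applies to the $\alpha_i$ with $i<n$, so the proof of Proposition \ref{prop:inj} goes through.

The braid argument goes through as well. A braid relation involving $s_n$ has even length. So we may take $s\ne s_n$ and $r=s$, and then $D_rM\subset M$ as required. We obtain well-defined submodules $N_x\subset N$, $x\in W(C_n)$, whose characters are given by \eqref{eq:char}.

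\begin{lem}\label{lem:iota}
We have $\iota N_x=N_{s_nx}$ for all $x\in W(C_n)$.
\end{lem}

\pf For $s_nx>x$ this is the definition. So it suffices to prove that $\iota^2N_x=N_x$, which we do by induction on $\ell(x)$.

If $x=s_ny>y$, then $\iota^2N_x=\iota(\iota^2N_y)=N_x$. Suppose that $x=s_iy>y$ with $i<n$. Then $N_y/\iota^2N_x\simeq T_n^2(N_y/N_x)$ has the character of an $\alpha_i$-finite module, so it is $\alpha_i$-finite. Hence $N_x=D_iN_y\subset\iota^2N_x$. The characters are equal, so the modules are equal. \qed

\vskip.2cm

The subgroup $W(D_n)$ has the simple reflections $s_1,\dots,s_{n-1}$ and $s'=s_ns_{n-1}s_n$. The last one corresponds to the root $\alpha'=\delta_{n-1}+\delta_n$. Call a module $X$ {\em $\alpha'$-finite} if $T_nX$ is $\alpha_{n-1}$-finite. This property is preserved by subquotients and extensions. Put $D'=\iota D_{n-1}\iota$, an operation which preserves inclusions.

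Let $w\in W(D_n)$. For $i<n$, the condition $s_iw>w$ means $w^{-1}\alpha_i>0$ in either group, and then $N_{s_iw}=D_iN_w$. The condition $s'w>w$ in $W(D_n)$ means $w^{-1}\alpha'>0$, that is, $s_{n-1}s_nw>s_nw$ in $W(C_n)$. In this case Lemma \ref{lem:iota} gives
\[
N_{s'w}=D'N_w\subset N_w,\qquad
T_n(N_w/N_{s'w})\simeq\iota N_w/D_{n-1}\iota N_w .
\]
So $N_w/N_{s'w}$ is $\alpha'$-finite.

By the subword property, $v\le w$ in $W(D_n)$ implies $N_w\subset N_v$. The submodule $N_{s'}=\iota N_{s_{n-1}}$ is proper, so $N_w$ misses the weight $\lambda$ for every $w\ne1$ in $W(D_n)$. We can now form the complex $C_\bullet$ using the length function and Bruhat order of $W(D_n)$.

\paragraph{Exactness.}
The proof of Proposition \ref{prop:integrable} shows that each $H_i(C_\bullet)$ is $\alpha_j$-finite for $j<n$ and is $\alpha'$-finite. Let $X\subset H_i(C_\bullet)$ be a nonzero highest weight submodule, with highest weight $\mu$.

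By \eqref{eq:Tn}, $T_nX$ is a nonzero highest weight module with highest weight $s_n\cdot\mu$. Like $X$, it is a subquotient of a sum of copies of $N$. It is $\alpha_j$-finite for $j\le n-2$, because the $\ssl(2)$'s of $\alpha_j$ and $\alpha_n$ commute. It is $\alpha_{n-1}$-finite because $X$ is $\alpha'$-finite.

Thus $\mu$ and $s_n\cdot\mu$ are both weights of $N$ with the Casimir eigenvalue of $\lambda$, and both are dominant for $\alpha_1,\dots,\alpha_{n-1}$. One of them, say $\mu'$, also satisfies $(\mu'+\rho,\alpha_n)\ge0$. By Lemma \ref{lem:datum}(a) we get $(\mu'+\rho,\alpha)\ge0$ for all $\alpha\in\pi$. Lemma \ref{lem:casimir}(b) gives $\mu'=\lambda$. Since $s_n\cdot\lambda=\lambda$, it follows that $\mu=\lambda$.

As at the end of \S\ref{sec:exact}, we conclude that $H_i(C_\bullet)=0$ for $i>0$ and that $H_0(C_\bullet)=L(\lambda)$. Theorem \ref{thm:osc} is proved. \qed

\end{document}
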